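\documentclass[prd,twocolumn,amsmath,amssymb,nofootinbib]{revtex4}
\usepackage{bm,booktabs}
\newcommand{\ve}{\bm\epsilon}
\newcommand{\vl}{\bm l}
\newcommand{\vp}{\bm p}
\newcommand{\vs}{\bm\sigma}

\begin{document}

\title{Predicting the $\Upsilon(6S)$ hadronic decays into $\Upsilon(nS)$ plus $\eta^{(\prime)}$ from the measured $Z_b$ decays}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Existing hadronic loop predictions for $\Upsilon(6S)\to\Upsilon(nS)\eta^{(\prime)}$ depend on an assumed $\Upsilon(nS)B\bar B$ coupling and a chosen cutoff. In this work, we replace both by the measured $Z_b\to\Upsilon(nS)\pi$ fractions. At leading nonrelativistic order, the ratio of the two loop amplitudes lies in the convex hull of an explicit curve, for a class of form factors that contains the monopole and its square at every cutoff. This gives optimal upper and lower bounds on the widths within the model. Normalizing to the $Z_b(10650)$, we find $0.27$--$0.57$, $2.6$--$6.4$ and $1.5$--$7.3$ keV for $\Upsilon(1S)\eta$, $\Upsilon(2S)\eta$ and $\Upsilon(3S)\eta$. The $\Upsilon(1S)\eta$ width is more than two orders of magnitude below the previous prediction and becomes the smallest of the three. The same formula accounts for the large $\Upsilon(2S)\eta/\Upsilon(1S)\eta$ ratio measured at the $\Upsilon(5S)$.
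\end{abstract}

\maketitle

\section{Introduction}

The $\eta$ transitions of bottomonia above the open-bottom threshold have brought several surprises. (1) The $\Upsilon(4S)\to\Upsilon(1S)\eta$ rate is about $2.4$ times the corresponding $\pi^+\pi^-$ rate, although it violates heavy quark spin symmetry \cite{BaBar}. (2) At the $\Upsilon(5S)$, the cross sections for $\Upsilon(2S)\eta$ and $\Upsilon(1S)\eta$ are $2.07\pm0.21\pm0.19$ pb and $0.42\pm0.08\pm0.04$ pb \cite{Belle5S}. Their ratio is $4.9\pm1.2$, while phase space alone gives $0.13$. (3) In its scan near $10.75$ GeV, Belle II observed $\Upsilon(2S)\eta$ and found no significant $\Upsilon(1S)\eta$ signal \cite{BelleII}.

Such transitions are commonly described by the hadronic loop mechanism, reviewed in Ref.~\cite{Review}. Meng and Chao applied it to the $\eta$ transitions of the $\Upsilon(4S,5S)$ and noticed a large cancellation among the intermediate channels \cite{Meng}. Huang, Liu and Matsuki extended it to the $\Upsilon(11020)$, denoted here by $\Upsilon(6S)$ \cite{HLM}. They obtained $198$, $119$ and $8.3$ keV for $\Upsilon(1S,2S,3S)\eta$, and $88$ and $0.08$ keV for $\Upsilon(1S,2S)\eta'$. To our knowledge, these remain the reference predictions.

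Two inputs of that calculation are not measured. The $\Upsilon(nS)B\bar B$ couplings are estimated by vector meson dominance, and the cutoff parameter is set to $\alpha_\Lambda=3$. The widths are proportional to the squared couplings and vanish as $\alpha_\Lambda\to0$, so their size rests on these two choices.

The same vertices enter $Z_b\to\Upsilon(nS)\pi$, which Belle has measured \cite{BelleZb}. The loops for these decays were studied in Refs.~\cite{Li,Cleven,Ohkoda}, and a cutoff was fitted to each channel in Ref.~\cite{Li}. A fit leaves open how a prediction depends on the shape of the form factor. Here we show that the $Z_b$ and $\Upsilon(6S)$ loops have the same behavior at large loop momentum, once the motion of the emitting meson is included. Their ratio is therefore bounded for a whole class of form factors, and we determine the bounds.

In Sec.~\ref{sec2}, we derive the relation between the two decays. Section~\ref{sec3} gives the widths, branching ratios and their ratios, together with a test at the $\Upsilon(5S)$. Conclusions follow in Sec.~\ref{sec4}, and the spin sums are given in the Appendix.

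\section{Relation between $\Upsilon(6S)\to\Upsilon(nS)\eta^{(\prime)}$ and $Z_b\to\Upsilon(nS)\pi$}\label{sec2}

The initial state turns into a pair of $S$-wave bottom mesons. One of them emits the light meson, and the pair then annihilates into the $\Upsilon(nS)$. As in Ref.~\cite{HLM}, we take the initial vertex to be pointlike and impose spin and flavor symmetry on the other two vertices. The form factor depends only on the virtuality of the exchanged meson. We assume that this mechanism also describes $Z_b\to\Upsilon(nS)\pi$.

We work at leading order in the bottom meson velocity $v$, with two-component fields as in Ref.~\cite{Guo}. Loop momenta are of order $mv$, where $m$ is the bottom meson mass. The energy $E$ and momentum $p$ of the light meson are of order $mv^2$.

Let $H=1$ for a pseudoscalar meson and $H=\sigma^a$ for a vector meson with polarization $a$. A vector bottomonium with polarization $\ve$ couples to a pair with relative momentum $\vl$ through $hV$, where
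\begin{equation}
V_{H_1H_2}(\ve,\vl)=\tfrac12{\rm Tr}[\vs\cdot\ve\,H_2\,\vs\cdot\vl\,H_1].\label{V}
\end{equation}
After the emission, the relative momentum is $\vl'=\vl-\vp/2$. The emission vertex is $(g_\pi/f_\pi)\,\xi_q\,U$, with
\begin{equation}
U_{H'H}=\tfrac12{\rm Tr}[H'H\,\vs\cdot\tilde{\vp}],\qquad
\tilde{\vp}=\vp-\frac{E}{m}\vl'.\label{U}
\end{equation}
Here $\tilde{\vp}$ is the momentum of the light meson in the rest frame of the emitter. For the mixing angle $\theta=-19.1^\circ$ of Ref.~\cite{HLM}, the flavor factors $(\xi_u=\xi_d,\,\xi_s)$ are $(0.575,-0.583)$ for $\eta$ and $(0.412,0.813)$ for $\eta'$.

Up to an overall phase, the amplitude is
\begin{equation}
\mathcal A=\frac{2g_\pi m^2}{f_\pi}\sum\xi_q\!\int\!\frac{d^3l}{(2\pi)^3}
\frac{hV\,U\,V^*(\ve',\vl')\,\varphi_n(l'^2+\kappa^2)}{l^2-k^2-i0},\label{A}
\end{equation}
and the width is $\Gamma=p\,\overline{|\mathcal A|^2}/2\pi$. The sum runs over the light flavor $q$ and the meson states. The factor $2$ accounts for emission from the antimeson. For a first pair $(1,2)$ and a second pair $(1',2)$,
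\begin{equation}
k^2=\frac{M^2-(m_1+m_2)^2}{4},\quad
\kappa^2=\frac{(m_{1'}+m_2)^2-M_n^2}{4},
\end{equation}
where $M$ and $M_n$ are the initial and final masses.

The function $\varphi_n(z)=h_n\mathcal F^2/z$ collects the $\Upsilon(nS)$ coupling $h_n$, the form factor and the exchanged propagator. Its argument is the virtuality, $z=l'^2+\kappa^2\simeq(m_E^2-q^2)/2$. The monopole of Ref.~\cite{HLM} reads $\mathcal F=D/(z+D)$ with $D=(\Lambda^2-m_E^2)/2$. We neglect the variation of $D$ among the exchanged mesons, which is below $3\%$.

We allow any function of the form
\begin{equation}
\varphi_n(z)=\int_0^\infty\frac{d\mu_n(u)}{(z+u)^3},\label{class}
\end{equation}
where $\mu_n$ is a positive measure for which the loops converge. The squared monopole has $d\mu_n=2h_nu\,du$ on $[0,D]$. A single monopole has $d\mu_n=2h_n\min(u,D)\,du$. Products of two different monopoles and positive mixtures of all these also belong to the class. The measures for different $n$ need not be related.

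We first evaluate the $\Upsilon(6S)$ loops. At leading order we may set $\vl'=\vl$ and $\tilde{\vp}=\vp$, since the corrections of relative order $v$ are odd in $\vl$. The angular average of diagram $d$ is $\frac{i}{3}w_d\,l^2\,\ve\cdot(\ve'^*\times\vp)$, with the weights in Table~\ref{tab:w}. For $P=\eta$ or $\eta'$, this gives
\begin{align}
\Gamma_{nP}&=\frac{2}{27}Kp^3\Big|\sum_{q,d}\xi_qw_dh_{qd}J_{qd}\Big|^2,\label{GP}\\
J&=\int_0^\infty dl\,\frac{l^4\varphi_n(l^2+\kappa^2)}{l^2-k^2-i0},\label{J}
\end{align}
where $K=g_\pi^2m^4/(2\pi^5f_\pi^2)$, and $h_{qd}$ couples the $\Upsilon(6S)$ to the first pair.

\begin{table}[t]
\caption{The six diagrams and their weights. The meson written first emits the light meson. The strange loops have the same weights.}\label{tab:w}
\begin{tabular}{cccc}
\toprule
Diagram & First pair & Second pair & $w_d$\\
\midrule
(a) & $B\bar B$ & $B^*\bar B$ & $1$\\
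(b) & $B\bar B^*$ & $B^*\bar B^*$ & $2$\\
(c) & $B^*\bar B$ & $B\bar B$ & $1$\\
(d) & $B^*\bar B$ & $B^*\bar B$ & $-1$\\
(e) & $B^*\bar B^*$ & $B\bar B^*$ & $2$\\
(f) & $B^*\bar B^*$ & $B^*\bar B^*$ & $-5$\\
\bottomrule
\end{tabular}
\end{table}

The weights sum to zero, so the amplitude vanishes when spin symmetry is exact, as is known \cite{Meng,Guo}. The $\Upsilon(nS)B^*\bar B$ coupling printed in Ref.~\cite{HLM} exceeds its symmetry value by a factor $1.8$--$2.0$ and spoils this cancellation (see the Appendix). We use the symmetry value.

The couplings of the $\Upsilon(6S)$ follow from its open-bottom widths. Equation~(\ref{V}) gives $\Gamma_c=N_c\,mk_c^3h_c^2/6\pi$. Here $N_c=2,8,14$ for $B\bar B$, $B\bar B^*+{\rm c.c.}$ and $B^*\bar B^*$, and $N_c=1,4,7$ for the strange channels. We write
\begin{equation}
h_c=\sqrt{\frac{6\pi}{m}}\,y_c,\qquad |y_c|=\sqrt{\frac{\Gamma_c}{N_ck_c^3}}.\label{y}
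\end{equation}

Next we consider the $Z_b(10650)$, which couples with strength $h_Z$ to an $S$-wave $B^*\bar B^*$ pair. It lies at threshold, so we set $k=0$ in its loop. The spin and flavor sum is $i\sqrt2\,(\ve\cdot\ve'^*)\,\tilde{\vp}\cdot\vl'$, as shown in the Appendix. The lowest term of the integrand is odd in $\vl'$ and drops out. Expanding the propagator and averaging over angles, we find
\begin{equation}
\frac{\vp_\pi\cdot\vl'-E_\pi l'^2/m}{(\vl'+\vp_\pi/2)^2}\;\longrightarrow\;
-\frac{p_\pi^2}{3l'^2}-\frac{E_\pi}{m}.
\end{equation}
Both terms are of order $v^2$, so the recoil term in Eq.~(\ref{U}) must be kept. The width is
\begin{align}
\Gamma_{n\pi}&=\frac{2K}{m^2}\,h_Z^2\,p_\pi E_\pi^2\,I^2,\label{Gpi}\\
I&=\int_0^\infty dl\,(l^2+b_n^2)\,\varphi_n(l^2+\kappa_Z^2),\label{I}
\end{align}
with $b_n^2=mp_\pi^2/3E_\pi$. The second pair is $B\bar B^*$ with weight $1/3$ and $B^*\bar B^*$ with weight $2/3$. To first order in the hyperfine splitting, we may thus use $\kappa_Z^2=(\kappa^2_{BB^*}+2\kappa^2_{B^*B^*})/3$.

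The $B^*\bar B^*$ width of the $Z_b(10650)$ is $m\bar k h_Z^2/2\pi$, where $\bar k$ is the mean $B^*$ momentum over the line shape. Hence $h_Z$ cancels in the measured ratio
\begin{equation}
r_n\equiv\frac{\mathcal B[Z_b(10650)\to\Upsilon(nS)\pi]}{\mathcal B[Z_b(10650)\to B^*\bar B^*]}
=\frac{4\pi Kp_\pi E_\pi^2I^2}{m^3\bar k}.\label{r}
\end{equation}
Eliminating $K$ between Eqs.~(\ref{GP}) and (\ref{r}), we obtain
\begin{align}
\Gamma_{nP}&=C_{nP}\Big|\sum_{q,d}\xi_qw_dy_{qd}\frac{J_{qd}}{I}\Big|^2,\label{master}\\
C_{nP}&=\frac{r_n\,\bar k\,m^2p^3}{9\,p_\pi E_\pi^2}.
\end{align}
The couplings $h_n$, $h_Z$ and $g_\pi$ have all disappeared. In addition, the integrands of $J$ and $I$ both tend to $l^2\varphi_n$ at large $l$.

To find the remaining dependence on the form factor, we insert Eq.~(\ref{class}) and put $a^2=\kappa^2+u$ and $a_Z^2=\kappa_Z^2+u$. The $l$ integrals give
\begin{align}
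J&=\frac{\pi}{16}\int d\mu_n\,G(k,a),\quad G=\frac{a-3ik}{a(a-ik)^3},\label{G}\\
I&=\frac{\pi}{16}\int d\mu_n\,\frac{a_Z^2+3b_n^2}{a_Z^5}.\label{Iu}
\end{align}
The integrand of $I$ is positive. Therefore
\begin{equation}
d\nu_n=\frac{\pi}{16I}\,\frac{a_Z^2+3b_n^2}{a_Z^5}\,d\mu_n
\end{equation}
is a probability measure, and Eq.~(\ref{master}) becomes
\begin{equation}
\Gamma_{nP}=C_{nP}\Big|\int d\nu_n(u)\,R_{nP}(u)\Big|^2,\label{mean}
\end{equation}
where
\begin{align}
R_{nP}(u)&=\frac{a_Z^2}{a_Z^2+3b_n^2}\,(2\xi_ut_u+\xi_st_s),\label{R}\\
t_q&=a_Z^3\sum_dw_d\,y_{qd}\,G(k_{qd},a_{qd}).\label{t}
\end{align}
The curve $R_{nP}(u)$ contains no form factor parameter. It is bounded, since it is continuous and tends to $\sum\xi_qw_dy_{qd}$ as $u\to\infty$.

An average of points on this curve lies in its closed convex hull. Let $R^-_{nP}$ be the distance from the origin to the hull, and let $R^+_{nP}=\sup_u|R_{nP}(u)|$. For every form factor in the class (\ref{class}), we then have
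\begin{equation}
C_{nP}\,(R^-_{nP})^2\le\Gamma_{nP}\le C_{nP}\,(R^+_{nP})^2.\label{bound}
\end{equation}
This is our main result. Neither bound can be improved within the class. Indeed, any convex combination of points on the curve is produced by a finite sum of point masses in $\mu_n$, and rescaling $\mu_n$ reproduces the measured $r_n$.

There is also a bound that does not involve the relative phases of the $y_c$. With $\tau=k^2/a^2$,
\begin{equation}
a^6|G|^2=\frac{1+9\tau}{(1+\tau)^3}\le\frac{27}{16},
\end{equation}
where the maximum is at $\tau=1/3$. For this bound we neglect the hyperfine splitting of the second pair, so that $a\ge a_Z$ in every loop. The three initial channels then carry the weights $W_c=1,2,-3$, and the triangle inequality gives
\begin{equation}
\Gamma_{nP}\le\frac{27}{16}\,C_{nP}\Big(\sum_{q,c}|\xi_qW_cy_{qc}|\Big)^2.\label{phase}
\end{equation}

\section{Numerical results}\label{sec3}

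We first fix the inputs. We use $M=11.000$ GeV and a total width of $24$ MeV for the $\Upsilon(6S)$ \cite{PDG}, and $m=5.31$ GeV. The $B$, $B^*$, $B_s$ and $B_s^*$ masses are $5.2795$, $5.3247$, $5.3669$ and $5.4154$ GeV. The open-bottom widths are the quark model values \cite{GM} used in Ref.~\cite{HLM}. They are listed in Table~\ref{tab:y}. We take all $y_c$ positive, which is the sign pattern of spin symmetry.

\begin{table}[t]
\caption{Open-bottom widths of the $\Upsilon(6S)$ \cite{GM} and the couplings from Eq.~(\ref{y}).}\label{tab:y}
\begin{tabular}{cccc}
\toprule
Channel & $\Gamma_c$ (MeV) & $k_c^2$ (GeV$^2$) & $y_c$ ($10^{-3}$ GeV$^{-1}$)\\
\midrule
$B\bar B$ & 1.32 & 2.377 & 13.42\\
$B\bar B^*$ & 7.59 & 2.138 & 17.42\\
$B^*\bar B^*$ & 5.89 & 1.898 & 12.69\\
$B_s\bar B_s$ & 0.00131 & 1.446 & 0.87\\
$B_s\bar B_s^*$ & 0.136 & 1.186 & 5.13\\
$B_s^*\bar B_s^*$ & 0.310 & 0.923 & 7.06\\
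\bottomrule
\end{tabular}
\end{table}

The $Z_b(10650)$ fractions are $0.17\%$, $1.38\%$ and $1.62\%$ for $\Upsilon(1S,2S,3S)\pi$, and $70.6\%$ for $B^*\bar B^*$ \cite{BelleZb}. Each resulting $r_n$ in Table~\ref{tab:r} has an error of about $35\%$. With the Belle mass and width, the $B^*$ momentum is $0.12$ GeV at the peak and $0.16$ GeV when averaged over a Breit--Wigner shape. We take $\bar k=0.14$ GeV. This factor is common to all five widths.

\begin{table}[t]
\caption{Inputs from $Z_b(10650)\to\Upsilon(nS)\pi$, in GeV units.}\label{tab:r}
\begin{tabular}{cccccc}
\toprule
$n$ & $r_n$ & $p_\pi$ & $E_\pi$ & $3b_n^2$ & $\kappa^2_{BB^*}$\\
\midrule
1 & 0.00241 & 1.117 & 1.126 & 5.89 & 5.738\\
2 & 0.0195 & 0.595 & 0.611 & 3.08 & 2.995\\
3 & 0.0229 & 0.259 & 0.294 & 1.21 & 1.305\\
\bottomrule
\end{tabular}
\end{table}

These data already test the usual normalization. Vector meson dominance gives $h_n=\sqrt{M_n/2}/(mf_n)$, where $f_n$ is the decay constant. For the squared monopole,
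\begin{equation}
I=\frac{\pi h_nD^2}{4\lambda(\kappa_Z+\lambda)^2}\left[1+\frac{b_n^2(\kappa_Z+2\lambda)}{\kappa_Z\lambda^2}\right],
\end{equation}
with $\lambda^2=\kappa_Z^2+D$. The values in Ref.~\cite{HLM} are $f_n=0.715,\,0.497,\,0.430$ GeV, $g_\pi/f_\pi=4.34$ GeV$^{-1}$ and $D=3.73$ GeV$^2$. Equation~(\ref{r}) then gives $r_n=0.27$, $0.28$ and $0.095$. These exceed the data by factors of about $110$, $14$ and $4$.

We now evaluate the curves. The functions $t_q$ depend on $n$ and $u$ only through $x=\kappa^2_{BB^*}+u$, so Table~\ref{tab:R} covers all five decays. The extremes $R^\pm$ are read from these points, and are numerical evaluations of Eq.~(\ref{bound}) rather than certified enclosures. For $n=1$, the minimum is at $u=0$. For $n=2,3$, it lies on the chord that joins the two ends of the curve.

\begin{table*}[t]
\caption{The functions in Eqs.~(\ref{R}) and (\ref{t}), in units of $10^{-3}$ GeV$^{-1}$. Here $a_Z^2=x+0.160$ GeV$^2$, and each curve starts at $x=\kappa^2_{BB^*}$.}\label{tab:R}
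\begin{tabular}{cccccc}
\toprule
$x$ (GeV$^2$) & $t_u$ & $t_s$ & $R_{1\eta}$ & $R_{2\eta}$ & $R_{3\eta}$\\
\midrule
1.305 & $-5.7+20.5i$ & $-4.2-0.6i$ & & & $-2.3+13.1i$\\
2 & $0.8+20.7i$ & $-5.4-0.9i$ & & & $2.6+15.6i$\\
2.995 & $6.4+18.9i$ & $-6.6-0.9i$ & & $5.7+11.3i$ & $8.1+16.1i$\\
5.738 & $12.5+13.3i$ & $-8.2-0.8i$ & $9.6+7.9i$ & $12.6+10.4i$ & $15.9+13.1i$\\
10 & $14.2+8.3i$ & $-9.1-0.5i$ & $13.7+6.2i$ & $16.6+7.5i$ & $19.3+8.8i$\\
20 & $13.8+3.8i$ & $-9.7-0.3i$ & $16.6+3.5i$ & $18.6+4.0i$ & $20.2+4.3i$\\
50 & $12.2+1.2i$ & $-9.9-0.1i$ & $17.7+1.2i$ & $18.6+1.3i$ & $19.3+1.4i$\\
$\infty$ & $10.2$ & $-10.1$ & $17.6$ & $17.6$ & $17.6$\\
\bottomrule
\end{tabular}
\end{table*}

\begin{table*}[t]
\caption{Results normalized to the $Z_b(10650)$. The intervals cover the form factors in Eq.~(\ref{class}), with all other inputs at their central values.}\label{tab:res}
\begin{tabular}{cccccc}
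\toprule
Final state & $C_{nP}$ (GeV$^3$) & $R^-$ to $R^+$ ($10^{-3}$ GeV$^{-1}$) & Width (keV) & Branching ratio & Width in Ref.~\cite{HLM} (keV)\\
\midrule
$\Upsilon(1S)\eta$ & $1.78\times10^{-3}$ & 12.4--17.8 & 0.27--0.57 & $(1.1\text{--}2.4)\times10^{-5}$ & 198\\
$\Upsilon(2S)\eta$ & $1.78\times10^{-2}$ & 12.1--19.0 & 2.6--6.4 & $(1.1\text{--}2.7)\times10^{-4}$ & 119\\
$\Upsilon(3S)\eta$ & $1.62\times10^{-2}$ & 9.7--21.2 & 1.5--7.3 & $(0.6\text{--}3.0)\times10^{-4}$ & 8.3\\
$\Upsilon(1S)\eta'$ & $1.05\times10^{-3}$ & up to 5.5 & $\lesssim0.032$ & $\lesssim1.3\times10^{-6}$ & 88\\
$\Upsilon(2S)\eta'$ & $2.3\times10^{-4}$ & up to 7.6 & $\lesssim0.014$ & $\lesssim6\times10^{-7}$ & 0.08\\
\bottomrule
\end{tabular}
\end{table*}

The widths and branching ratios are collected in Table~\ref{tab:res}. Over the entire class, which includes $0<\alpha_\Lambda<\infty$, the three $\eta$ widths vary only by factors of $2.1$, $2.5$ and $4.8$. The real parts of the strange and nonstrange loops largely cancel for the $\eta'$, so we quote only upper limits there.

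The $Z_b(10610)$ has the same spin factor and offers a second normalization. Its fractions are $0.60\%$, $4.05\%$ and $2.40\%$, against $82.6\%$ for $B\bar B^*+{\rm c.c.}$ \cite{BelleZb}. If $\bar k$ and the curves are kept fixed, the widths rise by factors of $3.4$, $3.1$ and $2.2$ for $n=1,2,3$. We regard this as a measure of the uncertainty in the overall scale.

The small $\Upsilon(1S)$ widths cannot be raised to the earlier values by changing the signs of the couplings. For arbitrary phases, Eq.~(\ref{phase}) gives
\begin{equation}
\Gamma[\Upsilon(1S)\eta]\lesssim42~{\rm keV},\qquad
\Gamma[\Upsilon(1S)\eta']\lesssim17~{\rm keV}.
\end{equation}
With the $Z_b(10610)$ normalization, these become about $140$ and $57$ keV, still below $198$ and $88$ keV.

Ratios of the widths are independent of $\bar k$. Allowing an unrelated form factor for each $n$, we find
\begin{equation}
\begin{split}
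\mathcal B[\Upsilon(2S)\eta]/\mathcal B[\Upsilon(1S)\eta]&=4.6\text{--}23,\\
\mathcal B[\Upsilon(3S)\eta]/\mathcal B[\Upsilon(1S)\eta]&=2.7\text{--}27,\\
\mathcal B[\Upsilon(1S)\eta']/\mathcal B[\Upsilon(1S)\eta]&\lesssim0.12.
\end{split}\label{ratios}
\end{equation}
The values in Ref.~\cite{HLM} are about $0.6$, $0.04$ and $0.45$. The first two ratios carry a further error of about $50\%$ from the $Z_b$ data, which is too small to remove the difference.

Finally, we test Eq.~(\ref{mean}) at the $\Upsilon(5S)$, where no new parameter is needed. We take $M=10.866$ GeV and a width of $37$ MeV. In the order of Table~\ref{tab:y}, the open-bottom fractions are $5.5$, $13.7$, $38.1$, $0.5$, $1.35$ and $17.6\%$ \cite{PDG}. We obtain $C_{1\eta}=1.32\times10^{-3}$ GeV$^3$ and $C_{2\eta}=8.98\times10^{-3}$ GeV$^3$. In the units of Table~\ref{tab:R}, $|R_{1\eta}|=45$ and $|R_{2\eta}|=35$ at $u=0$, and both tend to $123$. Thus
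\begin{equation}
\frac{\mathcal B[\Upsilon(5S)\to\Upsilon(2S)\eta]}{\mathcal B[\Upsilon(5S)\to\Upsilon(1S)\eta]}
=\begin{cases}4.1,&u=0,\\ 6.8,&u\to\infty,\end{cases}
\end{equation}
in agreement with the measured $4.9\pm1.2$. The second value does not depend on the $\Upsilon(5S)$ couplings. The $r_n$ from vector meson dominance would make the ratio eight times smaller.

At the same two ends, the branching ratios are $0.7\times10^{-4}$ and $5\times10^{-4}$ for $\Upsilon(1S)\eta$, and $0.3\times10^{-3}$ and $4\times10^{-3}$ for $\Upsilon(2S)\eta$. The measured values, $8.5\times10^{-4}$ and $4.1\times10^{-3}$ \cite{Belle5S}, are at or just above the upper ends. They lie between the two ends when the $Z_b(10610)$ is used.

The model fails for $\Upsilon(5S)\to\Upsilon(1S)\eta'$. The large $B_s^*\bar B_s^*$ coupling gives an $\eta'/\eta$ ratio of order one, whereas Belle finds less than about $0.09$ \cite{Belle5S}. A possible cause is the flavor-singlet coupling, which is fixed by nonet symmetry and not by chiral symmetry. With the octet coupling alone, the ratio is $\tan^2\theta\,(p_{\eta'}/p_\eta)^3=0.06$. At the $\Upsilon(6S)$, this change lowers the $\eta$ amplitudes by $10$--$35\%$ and keeps the $\eta'$ widths within the limits of Table~\ref{tab:res}.

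\section{Conclusions and discussion}\label{sec4}

In this work, we have expressed the $\Upsilon(6S)\to\Upsilon(nS)\eta^{(\prime)}$ loop widths through the measured $Z_b\to\Upsilon(nS)\pi$ fractions. The $\Upsilon(nS)B\bar B$ coupling drops out, and the dependence on the form factor is confined by Eq.~(\ref{bound}). The resulting hierarchy differs from that of Ref.~\cite{HLM}. The leading modes are $\Upsilon(2S)\eta$ and $\Upsilon(3S)\eta$, with branching ratios of order $10^{-4}$, and we suggest that Belle II search for these first.

The bounds are statements about the loop model at leading order, and the intervals in Table~\ref{tab:res} are not total errors. Corrections are of relative order $E_\eta/m=0.27$, $0.18$ and $0.12$ for $n=1,2,3$, and of order $\bar k/\kappa_Z$. They can be enhanced by the cancellation among channels, and the large-$u$ end of the curves is only a formal limit of the nonrelativistic theory. We have not repeated the covariant calculation of Ref.~\cite{HLM}. The class (\ref{class}) excludes Gaussian form factors and vertex functions with nodes. The $\Upsilon(6S)$ couplings still come from a quark model.

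Two effects lie outside the model. First, $Z_b\to\Upsilon(nS)\pi$ may receive large contributions beyond the triangle loop \cite{Cleven}. If the loop supplies only part of that amplitude, our widths decrease accordingly. Second, the $\Upsilon(6S)$ lies near the $B_1(5721)\bar B$ threshold \cite{BV,Lu}, and loops with $P$-wave mesons are included neither here nor in Ref.~\cite{HLM}. A measured rate well above our bounds would point to such a mechanism, or to a strong cancellation in the $Z_b$ amplitude.

\section*{Appendix}

We write $[\bm a,\bm b,\bm c]=\bm a\cdot(\bm b\times\bm c)$ and use real polarization vectors. The label $0$ denotes a pseudoscalar, and $a,b,c$ denote vector polarizations. Equations~(\ref{V}) and (\ref{U}) give
\begin{gather}
V_{00}=\ve\cdot\vl,\qquad V_{a0}=-V_{0a}=i(\ve\times\vl)_a,\nonumber\\
V_{ab}=\epsilon_al_b+\epsilon_bl_a-\delta_{ab}\,\ve\cdot\vl,\\
U_{00}=0,\quad U_{a0}=U_{0a}=\tilde p_a,\quad U_{ca}=i\varepsilon_{cak}\tilde p_k.\nonumber
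\end{gather}
Averaged over $\ve$, the four types of $V$ contribute $(1,2,2,7)\,l^2/3$ to $\sum|V|^2$, which yields the $N_c$ in Eq.~(\ref{y}).

The completeness of the four matrices $H$ gives
\begin{equation}
\sum_{H_1'}U_{H_1'H_1}V^*_{H_1'H_2}=\tfrac12{\rm Tr}[H_1\,\vs\cdot\tilde{\vp}\;\vs\cdot\vl'\,H_2\,\vs\cdot\ve'].\label{compl}
\end{equation}
Using also $\sum_HHXH=2\,{\rm Tr}X$, we find
\begin{equation}
\sum VUV^*=4i\,(\ve\cdot\ve')\,[\vl,\tilde{\vp},\vl']=0,\label{zero}
\end{equation}
since the three vectors are coplanar. At leading order, the numerators of the first five diagrams are
\begin{equation}
\begin{split}
\mathcal N_a&=-i(\ve\cdot\vl)[\ve',\vl,\vp],\\
\mathcal N_b&=i(\vl\cdot\vp)[\ve,\ve',\vl]-i(\ve'\cdot\vl)[\ve,\vp,\vl],\\
\mathcal N_c&=i(\ve'\cdot\vl)[\ve,\vl,\vp],\\
\mathcal N_d&=-i(\vl\cdot\vp)[\ve,\ve',\vl],\\
\mathcal N_e&=i(\vl\cdot\vp)[\ve,\ve',\vl]+i(\ve\cdot\vl)[\ve',\vp,\vl].
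\end{split}
\end{equation}
By Eq.~(\ref{zero}), $\mathcal N_f$ is minus their sum. Replacing $l_il_j$ by $l^2\delta_{ij}/3$ gives Table~\ref{tab:w}.

The normalized spin state of the $Z_b(10650)$ is $\varepsilon_{kab}\epsilon_k/\sqrt2$. We contract it with Eq.~(\ref{compl}) and use $\vs\cdot\tilde{\vp}\,\vs\cdot\vl'=\tilde{\vp}\cdot\vl'+i\vs\cdot(\vp\times\vl')$. The second term vanishes on azimuthal integration, and the first gives $i\sqrt2\,(\ve\cdot\ve')\,\tilde{\vp}\cdot\vl'$. The flavor sum for the neutral state is $2\times(1/\sqrt2)^2=1$. Pseudoscalar exchange alone gives
\begin{equation}
\frac{i}{\sqrt2}\left[(\ve\cdot\ve')(\tilde{\vp}\cdot\vl')-(\ve\cdot\vl')(\ve'\cdot\tilde{\vp})\right],
\end{equation}
whose $S$-wave part is one third of the total. For the $Z_b(10610)$, the $B^*\bar B$ and $B\bar B^*$ components each contribute a factor of modulus $|(\ve\cdot\ve')\,\tilde{\vp}\cdot\vl'|/\sqrt2$, so the total has the same modulus.

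To obtain Eq.~(\ref{G}), let $a_0=-ik$. Apart from a constant divergence,
\begin{equation}
\int_0^\infty\frac{l^4\,dl}{(l^2+a_0^2)(l^2+a^2)}=-\frac\pi2\left(a+\frac{a_0^2}{a+a_0}\right).
\end{equation}
Applying $\frac12(d/da^2)^2$ gives $\pi G/16$. Equation~(\ref{Iu}) follows because the integrals of $l^2/(l^2+a^2)^3$ and $1/(l^2+a^2)^3$ are $\pi/16a^3$ and $3\pi/16a^5$.

Last, we compare with the covariant vertices of Ref.~\cite{HLM}. In the $\Upsilon(nS)$ rest frame, the $B\bar B$ and $B^*\bar B$ vertices have magnitudes $2g_{\Upsilon BB}|\ve\cdot\vl|$ and $2M_ng_{\Upsilon B^*B}|(\ve\times\vl)_a|$. Spin symmetry therefore requires $g_{\Upsilon B^*B}=g_{\Upsilon BB}/M_n$. The relation printed there is $g_{\Upsilon B^*B}=g_{\Upsilon BB}/\sqrt{m_Bm_{B^*}}$, which is larger by $\zeta=M_n/\sqrt{m_Bm_{B^*}}=1.78$, $1.89$ and $1.95$. This factor multiplies diagrams (a), (d) and (e), and changes $\sum_dw_d$ from $0$ to $2(\zeta-1)$.

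\end{document}
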